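# A short proof of the selective overdamping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figotin and Welters proved that strong damping of rank $r$ in a system with $N$ degrees of freedom overdamps exactly $2r$ modes. The other $2N-2r$ modes keep oscillating, and their quality factors are infinite or increase to infinity. We give a short, self-contained proof under the original hypotheses, which allow singular stiffness and multiple eigenvalues. It uses no perturbation series and no virial theorem. We also obtain an explicit threshold for the count that is optimal up to a constant factor.

## 1. The theorem

Consider the system

$$\alpha\ddot q+\beta R\dot q+\eta q=0,\qquad \beta\ge 0,$$

where $\alpha>0$, $\eta\ge0$ and $R\ge0$ are real symmetric $N\times N$ matrices and $r=\operatorname{rank}R\ge1$. Put

$$D=\alpha^{-1/2}R\,\alpha^{-1/2},\qquad \Phi=\eta^{1/2}\alpha^{-1/2},\qquad K=\Phi^{T}\Phi,\qquad \omega=\|\Phi\|.$$

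The vector $v=(\alpha^{1/2}\dot q,\ \eta^{1/2}q)$ satisfies

$$\dot v=G(\beta)v,\qquad G(\beta)=\begin{pmatrix}-\beta D&-\Phi^T\\ \Phi&0\end{pmatrix}.$$

This is the canonical system of [2], whose operator is $A(\beta)=iG(\beta)$ and whose spectral variable is $\zeta=is$. Block elimination gives

$$p(s,\beta):=\det\bigl(sI-G(\beta)\bigr)=\det(s^2I+\beta sD+K).\tag{1}$$

A *mode* is a nonzero solution $e^{st}w$. It is *overdamped* if $s$ is real. Otherwise it is *oscillatory*, and its *quality factor* is

$$Q=\frac{|\operatorname{Im}s|}{-2\operatorname{Re}s},$$

with $Q=\infty$ if $\operatorname{Re}s=0$. A family of modes is *high-loss* if its damping $-\operatorname{Re}s$ tends to $\infty$ as $\beta\to\infty$, and *low-loss* if its damping tends to $0$.

The nondegeneracy hypothesis of [2] is

$$\ker\eta\cap\ker R=\{0\},\qquad\text{equivalently}\qquad K+D>0.\tag{H}$$

Let $K_0$ be the orthogonal compression of $K$ to $\ker D$. Under (H) it is positive definite. Write its eigenvalues as $\rho_1^2,\dots,\rho_{N-r}^2$, with $\rho_k>0$. Let $b_1,\dots,b_r$ be the positive eigenvalues of $D$.

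**Theorem 1 (selective overdamping).** *Assume (H). There is a $\beta_0$ such that, for $\beta>\beta_0$, the matrix $G(\beta)$ has a basis of eigenvectors. Its $2N$ eigenvalues, listed with multiplicity, are analytic functions of $\beta\in(\beta_0,\infty)$ and fall into three classes as $\beta\to\infty$.*

**(a)** *Exactly $r$ are real and tend to $-\infty$. These are the high-loss modes, all overdamped.*

**(b)** *Exactly $r$ are real and tend to $0$. These are the overdamped low-loss modes.*

**(c)** *The other $2N-2r$ are non-real and tend to $\pm i\rho_1,\dots,\pm i\rho_{N-r}$. These are the oscillatory low-loss modes. For each of them, either $Q\equiv\infty$, or $Q$ is finite, $dQ/d\beta>0$ and $Q\to\infty$.*

This is the principal result of [2], namely Theorems 25 and 26 there. It includes Theorem 20 (high-loss modes are overdamped) and Theorem 22 (a low-loss mode is overdamped exactly when its limiting frequency is zero). It also includes the existence of a basis of modes, which [2] imports from [1].

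## 2. Previous work and what is new

Systems in which every mode is overdamped go back to Duffin [5]. Figotin and Welters established the splitting into high-loss and low-loss modes in [1], and used it to prove Theorem 1 in [2].

Their sequel [3] treats gyroscopic systems and gives explicit thresholds and bounds on $Q$. It uses perturbation theory and a dual system, which requires $\eta>0$. Taslaman [4] studies the eigenvalues and eigenspaces of the same pencil under strong damping, also for $\eta>0$. The proof in [1, 2] is the only one I know of for the full statement with $\eta\ge0$.

The main contribution here is the proof in Section 3. It compares with the original as follows.

| Task | In [1, 2] | Here |
|---|---|---|
| Show that eigenvalues tending to $0$ are real | A virial theorem, and limits of energies along eigenvector branches | Add the two Vieta formulas |
| Separate high-loss from low-loss modes | Eigenvalue and eigenvector expansions, Riesz projections | Take the limit of one determinant |
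| Count the overdamped low-loss modes | Computation of the kernel of a compressed operator | Read it from the same determinant |
| Find a basis of modes | Analytic perturbation theory | Extend a polynomial identity |
| Show that $Q$ increases | Laurent expansions at $\beta=\infty$ | A nonzero algebraic function has finitely many zeros |

Beyond linear algebra, we use Hurwitz's theorem on zeros, the implicit function theorem, Gauss's lemma, and the fact that algebraic elements form a field. No result of [1–4] is assumed.

Several ingredients are old. The identities (2) below are classical and appear in [2, Proposition 16]. The useful observation is that their *sum* keeps non-real eigenvalues away from zero even when $\eta$ is singular. Step 2 is the usual high-gain root-locus limit. The construction of branches in Step 3 is standard [6, Chapter II, §1], and the idea of taking $\beta$ imaginary is used in [1].

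Section 4 is not needed for Theorem 1. It recovers the other overdamping theorems of [2] and adds a threshold that remains valid for singular $\eta$.

## 3. Proof of Theorem 1

We increase $\beta_0\ge1$ finitely many times during the proof.

**Step 1. Non-real eigenvalues stay in a fixed annulus.** Let $s$ be a non-real eigenvalue. By (1) there is a unit vector $x$ with $(s^2I+\beta sD+K)x=0$. Then $s$ and $\bar s$ are the two roots of the real quadratic $z^2+\beta(x^*Dx)z+x^*Kx$, so

$$|s|^2=x^*Kx\le\omega^2,\qquad -2\operatorname{Re}s=\beta\,x^*Dx\ge0.\tag{2}$$

Let $c>0$ be the least eigenvalue of $K+D$. For $\beta\ge1$, adding the two identities gives

$$c\le |s|^2-2\operatorname{Re}s\le(\omega+2)|s|.$$

Thus every non-real eigenvalue satisfies $c/(\omega+2)\le|s|\le\omega$.

**Step 2. The count.** Choose orthonormal coordinates in which $D=\operatorname{diag}(b_1,\dots,b_r,0,\dots,0)$. Divide the first $r$ rows of $s^2I+\beta sD+K$ by $\beta$ and let $\beta\to\infty$. The limit is block triangular, with diagonal blocks $s\operatorname{diag}(b_1,\dots,b_r)$ and $s^2I+K_0$. Hence, locally uniformly in $s$,

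$$\beta^{-r}p(s,\beta)\longrightarrow b_1\cdots b_r\;s^r\prod_{k=1}^{N-r}(s^2+\rho_k^2).$$

The left side has degree $2N$ and the right side has degree $2N-r$. By Hurwitz's theorem, $r$ roots of $p$ tend to $0$, another $2N-2r$ tend to the points $\pm i\rho_k$, and the remaining $r$ leave every bounded set.

For large $\beta$, the roots near $\pm i\rho_k$ are non-real. The small and the large roots lie outside the annulus of Step 1, so they are real. The large roots are negative, because $s^2I+\beta sD+K$ is positive definite for $s>0$.

**Step 3. Branches and a basis of modes.** Since $p$ is monic in $s$, its irreducible factors in $\mathbb C[s,\beta]$ can be taken monic in $s$. Let $m(s,\beta)$ be the product of the distinct factors. For every complex $\beta$, the polynomials $m(\cdot,\beta)$ and $p(\cdot,\beta)$ have the same set of roots.

By Gauss's lemma, $m$ is square-free over $\mathbb C(\beta)$, so its discriminant is a nonzero polynomial in $\beta$. Its roots are therefore simple for $\beta>\beta_0$. By the implicit function theorem, they are analytic functions on $(\beta_0,\infty)$ that never meet. Repeating the roots of each factor according to its exponent in $p$ lists the $2N$ eigenvalues. By continuity, each branch has one of the limits found in Step 2.

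For purely imaginary $\beta$, the matrix $G(\beta)$ is skew-Hermitian, hence diagonalizable, and so

$$m\bigl(G(\beta),\beta\bigr)=0.$$

The entries on the left are polynomials in $\beta$, so this identity holds for all $\beta$. For real $\beta>\beta_0$, it says that $G(\beta)$ is annihilated by a polynomial with simple roots. Thus $G(\beta)$ is diagonalizable.

**Step 4. The quality factor.** Fix a non-real branch $s=s(\beta)$. Since $p$ has real coefficients, $\bar s$ is also a branch, and we may assume $\operatorname{Im}s>0$. The function

$$f=\frac1Q=-2i\,\frac{s+\bar s}{s-\bar s}$$

is analytic on $(\beta_0,\infty)$. It is nonnegative by (2) and tends to $0$ by Step 2. If $f'\equiv0$, then $f\equiv0$ and $Q\equiv\infty$.

Suppose $f'\not\equiv0$, and work in the field of fractions of the analytic functions on $(\beta_0,\infty)$. Both $s$ and $\bar s$ are roots of $m$, so they are algebraic over $\mathbb C(\beta)$. Implicit differentiation gives $s'=-\partial_\beta m(s,\beta)/\partial_s m(s,\beta)$, and likewise for $\bar s$. So $f'$ is a rational expression in $\beta,s,\bar s$, and is algebraic too. Its minimal equation, cleared of denominators, reads

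$$a_n(\beta)(f')^n+\dots+a_1(\beta)f'+a_0(\beta)=0,$$

where the $a_j$ are polynomials and $a_0\not\equiv0$.

Every zero of $f'$ is a zero of $a_0$. After increasing $\beta_0$, therefore, $f'$ never vanishes. Since $f\ge0$ and $f\to0$, we must have $f'<0$ and $f>0$. Hence $Q=1/f$ is finite, $Q'>0$ and $Q\to\infty$. ∎

## 4. Explicit thresholds

Let $b=\min_j b_j$. In the notation of [2], $b=b_{\min}$ and $\omega=\omega_{\max}$. In this section eigenvalues are counted with algebraic multiplicity.

**Theorem 2.**

**(i)** *If $r=N$ and $\beta\ge2\omega/b$, all eigenvalues are real.*

**(ii)** *If $\beta>2\omega/b$, exactly $r$ eigenvalues lie outside the disc $|s|\le\omega$. Each of them is real and within $\omega$ of some $-\beta b_j$.*

**(iii)** *Assume (H) and $r<N$, and let $\rho=\min_k\rho_k$. If $\beta>6\omega^2/(b\rho)$, exactly $2r$ eigenvalues are real. Each of the others satisfies*

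$$0\le-\operatorname{Re}s\le\frac{2\omega^2}{\beta b},\qquad Q\ge\frac{\beta b\rho}{4\omega^2}-\frac32.$$

Parts (i) and (ii) do not need (H). They are Theorems 17 and 19 of [2]. The high-loss and low-loss invariant subspaces there are the sums of the generalized eigenspaces for the two groups in (ii). Part (iii) is analogous to the estimates of [3], but does not require $\eta>0$.

*Proof.* Note that (2) holds for all $\beta\ge0$, without (H).

(i) By (2), a non-real eigenvalue would give $\beta b\le-2\operatorname{Re}s<2|s|\le2\omega$.

(ii) Write $G(\beta)=S-\beta B$, where $B=\operatorname{diag}(D,0)$ and $\|S\|=\omega$. A unit eigenvector $w$ satisfies

$$\|(sI+\beta B)w\|=\|Sw\|\le\omega.$$

Since $B$ is symmetric, $s$ is within $\omega$ of $0$ or of some $-\beta b_j$. (This is the Bauer–Fike bound, also used in [2].) For $\beta>2\omega/b$, it follows that $G(\beta)/\beta$ has no eigenvalue on the circle $|z|=b/2$. The number outside that circle is therefore constant, and it equals $r$ because $G(\beta)/\beta\to-B$. The corresponding eigenvalues of $G(\beta)$ are exactly those with $|s|>\omega$, and they are real by (2).

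(iii) Put $\delta=2\omega^2/(\beta b)$, so that $3\delta<\rho\le\omega$. Take a non-real eigenvalue $s$ and a vector $x$ as in Step 1. By (2), $\|\Phi x\|=|s|$, so $\|Kx\|\le\omega|s|$ and

$$\beta\|Dx\|=\|sx+s^{-1}Kx\|\le2\omega.$$

Write $x=u+y$ with $u\in\operatorname{ran}D$ and $y\in\ker D$. Then $\|u\|\le\|Dx\|/b\le\delta/\omega$. Consequently

$$-2\operatorname{Re}s=\beta u^*Dx\le2\delta,$$

$$|s|=\|\Phi x\|\ge\rho\|y\|-\omega\|u\|\ge\rho-(\rho+\omega)\|u\|\ge\rho-2\delta.$$

Thus $|\operatorname{Im}s|\ge\rho-3\delta>0$ and $Q\ge(\rho-3\delta)/(2\delta)$, which is the stated bound.

The lower bound on $|\operatorname{Im}s|$ prevents eigenvalues from reaching or leaving the real axis while $\beta>6\omega^2/(b\rho)$. So the number of real eigenvalues is constant on this interval, and it equals $2r$ by Theorem 1. ∎

**The threshold in (iii) has the right order.** For $0<\rho\le1/4$, take

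$$D=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}1&\rho\\\rho&\rho^2\end{pmatrix},\qquad\beta=\frac1{2\rho}.$$

Here (H) holds, $r=b=1$ and $\omega^2=1+\rho^2$. We have $p=s\,h(s)$, where $h(s)=(s+\beta)(s^2+\rho^2)+s$. The cubic $h$ has signs $-,+,-,+$ at $-\infty,-1,-\rho,0$, so all four eigenvalues are real. Letting $\rho\to0$ shows that the constant $6$ cannot be replaced by any number below $1/2$.

**Gyroscopic forces.** The overdamping theorems of [2] exclude gyroscopic forces, but its high-loss/low-loss dichotomy (Theorems 9 and 12) allows them. The same arguments cover that dichotomy.

In this case $G=S-\beta B$ with $S$ real skew-symmetric, and we set $\omega=\|S\|$. The proof of Theorem 2(ii) applies, apart from the conclusion that the eigenvalues are real. Dividing the first $r$ rows of $sI-G$ by $\beta$, as in Step 2, gives

$$\beta^{-r}\det(sI-G)\longrightarrow b_1\cdots b_r\det(sI-S_0),$$

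where $S_0$ is the compression of $S$ to $\ker B$. The eigenvalues of $S_0$ are purely imaginary, and Step 3 is unchanged. So for large $\beta$ there is a basis of modes, of which the $2N-r$ with $|s|\le\omega$ are low-loss and the other $r$ are high-loss.
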